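\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{On irreducibility of twisted modules for finite orbifolds:\\ a proof by shortest relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{ALPY2}, Adamovi\'c, Lam, Pedi\'c Tomi\'c and Yu proved an irreducibility criterion for the orbifold $V^G$ of a vertex superalgebra $V$ by a finite group $G$: if $h$ is central in $G$, an irreducible weak $h$--twisted $V$--module with pairwise non-isomorphic $G$--conjugates stays irreducible over $V^G$. We derive this theorem from the Jacobi identity in a few short paragraphs, by choosing a shortest linear relation among conjugate vertex operators. The proof uses no characters, cyclic vectors, Schur's lemma or density theorem. We then adapt it to arbitrary $h\in G$ and arbitrary stabilizers, and illustrate the result with Whittaker modules.
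\end{abstract}

\section{Introduction}

\subsection*{Quantum Galois theory}
A basic problem about a finite group $G$ of automorphisms of a vertex algebra $V$ is to decide which irreducible modules remain irreducible over the fixed point subalgebra $V^G$. For a simple vertex operator algebra and a group of prime order, C. Dong and G. Mason showed that an irreducible ordinary module does so whenever it is not isomorphic to its conjugates \cite[Theorem 6.1]{DM}. General finite groups and twisted modules were treated in \cite{DY,MT}. These arguments use Zhu algebras and their generalizations, so they need a grading that Whittaker modules usually lack.

\subsection*{Results from \cite{ALPY1,ALPY2,DRY,Tan}}
D. Adamovi\'c, C. H. Lam, V. Pedi\'c Tomi\'c and N. Yu established the criterion for weak modules, first for cyclic groups \cite{ALPY1}, and then for all finite groups, central twists and vertex superalgebras of countable dimension \cite{ALPY2}. For simple vertex algebras of countable dimension, it also follows from the Schur--Weyl duality of C. Dong, L. Ren and C. Yang \cite{DRY}, which K. Tanabe extended to noncentral twists \cite{Tan}.

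\subsection*{Main results of the paper}
Our purpose is to give a simpler proof of the following theorem. It is \cite[Main Theorem 1]{ALPY2}, stated without the countability assumption.

\begin{main}[cf. Theorem \ref{main1}]
Let $G$ be a finite group of automorphisms of a vertex superalgebra $V$, let $h$ be a central element of $G$, and let $M$ be an irreducible weak $h$--twisted $V$--module. If $g\circ M\not\cong M$ for every $g\in G\setminus\{1\}$, then $M$ is an irreducible $V^G$--module.
\end{main}

The idea is as follows. Given a nonzero $V^G$--submodule $S$ of $M$, consider the functions $f:G\to M$ satisfying
\begin{equation}\label{relation}
\sum_{g\in G}Y_M(g^{-1}u,z)f(g)\equiv 0\pmod S\qquad\text{for all }u\in V.
\end{equation}
Constant functions with value in $S$ are such relations. As in the Dedekind--Artin proof of the independence of field automorphisms \cite{Ar}, a shortest nonzero relation has only one term. That term can be any vector of $M$, and $u=\mathbf 1$ gives $S=M$.

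The relations \eqref{relation} also show that, for any $h\in G$, an irreducible weak $h$--twisted module $M$ with stabilizer $G_M$ is a direct sum of at most $|G_M|$ irreducible $V^G$--modules (Theorem \ref{main2}). For simple vertex algebras of countable dimension, this follows from the finer decompositions of \cite{DRY,Tan}, which we do not reprove. Here $V$ is any vertex superalgebra.

\subsection*{Generators vs. relations}
The earlier proofs all use the generation theorem of Dong--Mason and Li, which says that the submodule generated by $w$ is spanned by the vectors $v_nw$ (\cite[Proposition 4.1]{DM}, \cite[Proposition 4.5.7]{LL}). They combine it with further tools.
\begin{itemize}
\item The proof in \cite{ALPY2} shows that diagonal vectors are cyclic in $\MM=\bigoplus_{g}g\circ M$, by means of an enveloping algebra and the Chinese remainder theorem. It then decomposes $V$ and $\MM$ into isotypic components and compares them by a calculation with character idempotents.
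\item The method of \cite{DRY,Tan} uses Schur's lemma in countable dimension and Jacobson's density theorem to realize a given linear map by products of modes. These products are rewritten as sums of single modes, which are averaged over $G$. Specialized to a trivial stabilizer, this is the shortest earlier proof known to us.
\end{itemize}
Both methods have to show that a certain submodule of $\MM$ is the whole of $\MM$. For the submodule of relations we need only that it is nonzero, and this is immediate. The cyclicity or density step therefore disappears, along with the representation theory of $G$. The generation theorem is replaced by the five-line Lemma \ref{closed}, and nothing beyond the definitions is quoted.

Several ingredients have earlier sources. The module $\MM$ and its diagonal vectors are taken from \cite{ALPY1,ALPY2}, and summation over $G$ is used in \cite{DRY}. Lemma \ref{closed} is a variant of the duality argument by which Dong and Mason prove the generation theorem: a linear condition satisfied by iterates of vertex operators is also satisfied by their products. Our contribution is to apply this principle to \eqref{relation}, so that the classical shortest relation argument finishes the proof.

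\subsection*{Organization of the paper}
Section 2 contains the definitions. Section 3 shows that the relations form a submodule, and Section 4 completes the proof of the Main Theorem. The last two sections are supplements: Section 5 treats arbitrary twists and stabilizers, and Section 6 gives an example.

\section{Basics}

Let $V=V_{\bar0}\oplus V_{\bar1}$ be a vertex superalgebra over $\C$, with vacuum $\mathbf 1$ and products $u_jv$, $j\in\Z$. The word \emph{homogeneous} refers to parity, and $|u|$ is the parity of $u$. Automorphisms preserve the parity, the vacuum and all products. Fix an automorphism $h$ of finite order $T$ and a primitive $T$-th root of unity $\eta$, and put $V^r=\{v\in V\mid hv=\eta^rv\}$ for $0\le r<T$.

\begin{defn}
A \emph{weak $h$--twisted $V$--module} is a vector space $M$ with operators $v_n\in\mathrm{End}\,M$, $n\in\frac1T\Z$, depending linearly on $v\in V$, such that for all $w\in M$:
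\begin{itemize}
\item[(1)] $v_nw=0$ for $n\gg0$, and $\mathbf 1_nw=\delta_{n,-1}w$;
\item[(2)] $u_m=0$ if $u\in V^r$ and $m\notin\frac rT+\Z$;
\item[(3)] for homogeneous $u\in V^r$, $v\in V$ and all $k\in\frac rT+\Z$, $l\in\Z$, $n\in\frac1T\Z$,
\begin{equation}\label{jacobi}
\sum_{i\ge0}(-1)^i\binom li\Big(u_{k+l-i}v_{n+i}-(-1)^{l+|u||v|}v_{n+l-i}u_{k+i}\Big)w
=\sum_{i\ge0}\binom ki(u_{l+i}v)_{k+n-i}w.
\end{equation}
\end{itemize}
We write $Y_M(v,z)=\sum_nv_nz^{-n-1}$.
\end{defn}

This is the usual definition written in components. Indeed, \eqref{jacobi} is the coefficient of $z_0^{-l-1}z_1^{-k-1}z_2^{-n-1}$ in the twisted Jacobi identity, and (2) follows from that identity with $v=\mathbf 1$. As in \cite{ALPY2}, no grading of any kind is imposed on modules or submodules.

Given $u$ and $w$ as in (3), choose $k\in\frac rT+\Z$ so large that $u_{k+i}w=0$ for all $i\ge0$. For any $m\in\frac rT+\Z$, the identity \eqref{jacobi} with $l=m-k$ becomes \emph{weak associativity}:
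\begin{equation}\label{assoc}
u_mv_nw=\sum_{i\ge0}\binom ki(u_{m-k+i}v)_{k+n-i}w-\sum_{i\ge1}(-1)^i\binom{m-k}{i}u_{m-i}v_{n+i}w .
\end{equation}
Both sums are finite. The values of the coefficients play no role in the proof of the Main Theorem.

For $g\in\Aut(V)$, the \emph{conjugate} $g\circ M$ is the space $M$ on which $v_n$ acts as $(g^{-1}v)_n$. It is a weak $ghg^{-1}$--twisted module with the same submodules as $M$, and $a\circ(b\circ M)=(ab)\circ M$.

\section{On relations among conjugate vertex operators}

Let $G\le\Aut(V)$ be finite, let $h$ be central in $G$, and let $M$ be a weak $h$--twisted $V$--module. Then $\MM=\bigoplus_{g\in G}g\circ M$ is also a weak $h$--twisted module. We regard its elements as functions $f:G\to M$, so that
\begin{equation}\label{action}
(v_nf)(g)=(g^{-1}v)_nf(g).
\end{equation}
Define a linear map $\Sigma:\MM\to M$ by $\Sigma f=\sum_{g\in G}f(g)$.

\begin{defn}\label{defR}
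For a subspace $S\subseteq M$, the space of \emph{relations modulo $S$} is
\[
R(S)=\{f\in\MM\mid \Sigma(u_mf)\in S\ \text{ for all }u\in V,\ m\in\tfrac1T\Z\}.
\]
\end{defn}

By linearity and (2), it is enough to test this condition on homogeneous $u\in V^r$ and $m\in\frac rT+\Z$, for each $r$.

\begin{lemma}\label{closed}
$R(S)$ is a $V$--submodule of $\MM$.
\end{lemma}

\begin{proof}
Suppose that $f\in R(S)$, that $v$ is homogeneous, and that $v_nf\notin R(S)$ for some $n$. By (1) there is a largest such $n$. Let $u\in V^r$ be homogeneous and $m\in\frac rT+\Z$. Write \eqref{assoc} in the module $\MM$ with $w=f$, and apply $\Sigma$. The first sum is sent into $S$ because $f\in R(S)$. The second is sent into $S$ because $v_{n+i}f\in R(S)$ for $i\ge1$. Thus $\Sigma(u_mv_nf)\in S$ for all such $u$ and $m$. This means $v_nf\in R(S)$, a contradiction.
\end{proof}

\section{Main result}

\begin{thm}\label{main1}
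Let $G$ be a finite group of automorphisms of a vertex superalgebra $V$, let $h$ be a central element of $G$, and let $M$ be an irreducible weak $h$--twisted $V$--module. If $g\circ M\not\cong M$ for every $g\in G\setminus\{1\}$, then $M$ is an irreducible $V^G$--module.
\end{thm}

\begin{proof}
Let $S$ be a $V^G$--submodule of $M$ containing a vector $s\ne0$. The constant function with value $s$ belongs to $R(S)$, since $\sum_{g}g^{-1}u\in V^G$ for every $u\in V$. Hence $R(S)\ne0$.

Choose a nonzero element of $R(S)$ whose support $A\subseteq G$ is as small as possible, and let $N$ consist of all elements of $R(S)$ that vanish outside $A$. By Lemma \ref{closed} and \eqref{action}, $N$ is a nonzero $V$--submodule of $\MM$. For each $a\in A$, the homomorphism
\[
N\longrightarrow a\circ M,\qquad f\longmapsto f(a),
\]
is injective because $A$ is minimal, and surjective because $a\circ M$ is irreducible. So for $a,b\in A$ we have $a\circ M\cong N\cong b\circ M$, whence $M\cong(a^{-1}b)\circ M$ and $a=b$.

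Thus $A=\{a\}$. Every $w\in M$ equals $f(a)$ for some $f\in N$, and then $w=\Sigma f=\Sigma(\mathbf 1_{-1}f)\in S$. Therefore $S=M$.
\end{proof}

\section{On complete reducibility for arbitrary twists and stabilizers}

In this section $h$ is any element of the finite group $G\le\Aut(V)$, and $M$ is an irreducible weak $h$--twisted module. The summands of $\MM=\bigoplus_g g\circ M$ may now be twisted by different automorphisms. Nevertheless the operators \eqref{action}, the map $\Sigma$ and Definition \ref{defR} still make sense. Submodules and homomorphisms are understood with respect to the operators $v_n$, and in this sense we put
\[
G_M=\{g\in G\mid g\circ M\cong M\}.
\]

\begin{thm}\label{main2}
$M$ is a direct sum of at most $|G_M|$ irreducible $V^G$--modules. In particular, it is irreducible over $V^G$ if $G_M=1$.
\end{thm}

We first extend Lemma \ref{closed}. The corresponding step in \cite{Tan} is a generation theorem for $(V,T)$--modules. We use instead the modified weak associativity of Doyon, Lepowsky and Milas \cite{DoLM}, which is \eqref{modified} below, and we include its derivation.

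\begin{lemma}\label{closed2}
For every subspace $S\subseteq M$, the space $R(S)$ is a submodule of $\MM$.
\end{lemma}

\begin{proof}
Binomials are expanded in nonnegative powers of their second summand. Let $u,v\in V$ be homogeneous and $w\in M$. Take any integer $L\ge0$ such that $u'_jv=0$ for all $j\ge L$ and all components $u'\in V^r$ of $u$. By \eqref{jacobi} with $l=L$,
\[
P(z_1,z_2):=(z_1-z_2)^LY_M(u,z_1)Y_M(v,z_2)w=(-1)^{|u||v|}(z_1-z_2)^LY_M(v,z_2)Y_M(u,z_1)w,
\]
so the exponents of both variables in $P$ are bounded below. We claim that
\begin{equation}\label{modified}
P(z_2+z_0,z_2)=z_0^L\,Y_M(Y(u,z_0)v,z_2)w.
\end{equation}
By linearity we may assume $u\in V^r$. For $k$ as in \eqref{assoc}, the generating series of those identities is
\[
(z_0+z_2)^kY_M(u,z_0+z_2)Y_M(v,z_2)w=(z_2+z_0)^kY_M(Y(u,z_0)v,z_2)w.
\]
After multiplication by $z_0^L$, the left side is $z_1^kP(z_1,z_2)$ evaluated at $z_1=z_0+z_2$. The second expression for $P$ shows that $z_1^kP$ involves only nonnegative integral powers of $z_1$, so we may equally substitute $z_1=z_2+z_0$. Cancelling $(z_2+z_0)^k$ in $M((z_2^{1/T}))[[z_0]]$ proves \eqref{modified}.

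Now let $f\in R(S)$, and let $F(z_1,z_2)$ be the series $\sum_{m,n}\Sigma(u_mv_nf)z_1^{-m-1}z_2^{-n-1}$ with coefficients reduced modulo $S$. Add the identities \eqref{modified} for the triples $(g^{-1}u,g^{-1}v,f(g))$, $g\in G$, using a common $L$. Modulo $S$, the series $P$ add up to
\[
(z_1-z_2)^LF=\sum_{p,q}c_{p,q}z_1^pz_2^q,\qquad c_{p,q}\in M/S,
\]
with $p$ and $q$ bounded below. The right sides add up to zero, since $f\in R(S)$. The coefficient of $z_0^jz_2^{d-j}$ therefore gives
\[
\sum_{p+q=d}\binom pj c_{p,q}=0\qquad(j\ge0,\ d\in\tfrac1T\Z).
\]
For fixed $d$ only finitely many $p$ occur, and the polynomials $\binom xj$ span $\C[x]$. By interpolation, all $c_{p,q}$ vanish. If $F$ were nonzero, it would have a lowest power of $z_2$, and this power would survive in $(z_1-z_2)^LF$. Hence $F=0$. As $u$ was an arbitrary homogeneous vector, $v_nf\in R(S)$ for all $n$.
\end{proof}

The remaining argument is modelled on the theory of fixed rings of finite groups (cf. \cite{LP,Pa}).

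\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Delta:M\to\MM$ send a vector to the constant function with that value. Both $\Delta$ and $\Sigma$ commute with the modes of $V^G$, and $\Sigma\Delta=|G|\,\mathrm{Id}$. For a $V^G$--submodule $S$ we have $\Delta S\subseteq R(S)$ and $\Sigma R(S)\subseteq S$, as in the proof of Theorem \ref{main1}. In particular, $\Sigma R(S)=S$.

Since $\MM$ is a finite direct sum of irreducible modules, Lemma \ref{closed2} yields a module projection $e$ of $\MM$ onto $R(S)$. Then $|G|^{-1}\Sigma e\Delta$ is a $V^G$--module projection of $M$ onto $S$. Thus every $V^G$--submodule of $M$ is a direct summand.

It remains to show that $t\le|G_M|$ for any chain $S_0\subsetneq\dots\subsetneq S_t$ of $V^G$--submodules. The quotients $Q_i=R(S_i)/R(S_{i-1})$ are nonzero, because $\Sigma R(S_i)=S_i$. For $a\in G$ put $(\tau_af)(g)=f(a^{-1}g)$. Then $\tau_av_n=(av)_n\tau_a$ and $\Sigma\tau_a=\Sigma$. Hence $\tau_a$ preserves each $R(S_i)$ and induces an isomorphism $a\circ Q_i\cong Q_i$. Now $Q_i$ has some conjugate of $M$ as a composition factor, so it has all $[G:G_M]$ non-isomorphic conjugates as composition factors. Since $\MM$ has length $|G|$, we obtain $t\,[G:G_M]\le|G|$.
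\end{proof}

\section{Application to Whittaker modules for the Heisenberg vertex algebra}

We illustrate the theorems with an example from \cite[Section 7]{ALPY2}. Let $M(1)$ be the Heisenberg vertex algebra generated by fields $\alpha_1(z),\dots,\alpha_\ell(z)$ with $[\alpha_i(m),\alpha_j(n)]=m\delta_{i,j}\delta_{m+n,0}$. The symmetric group $S_\ell$ permutes these fields. Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a tuple of finitely supported complex sequences $(\lambda_i(n))_{n\ge0}$. The Whittaker module $M(1,\lambda)$ is the polynomial ring $\C[x_{i,n}\mid 1\le i\le\ell,\ n\ge1]$ with
\[
\alpha_i(-n)=x_{i,n},\qquad \alpha_i(0)=\lambda_i(0),\qquad \alpha_i(n)=n\frac{\partial}{\partial x_{i,n}}+\lambda_i(n)\qquad(n\ge1).
\]

\begin{coro}
If the distinct sequences among $\lambda_1,\dots,\lambda_\ell$ occur with multiplicities $\ell_1,\dots,\ell_s$, then $M(1,\lambda)$ is a direct sum of at most $\ell_1!\cdots\ell_s!$ irreducible $M(1)^{S_\ell}$--modules.
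\end{coro}

\begin{proof}
A nonzero subspace stable under all $x_{i,n}$ and $\partial/\partial x_{i,n}$ contains $1$ and is the whole ring, so $M(1,\lambda)$ is irreducible over $M(1)$. For $n\ge0$, the only eigenvalue of $\alpha_i(n)$ on $g\circ M(1,\lambda)$ is $\lambda_{g^{-1}(i)}(n)$. The stabilizer of the module therefore fixes the tuple $\lambda$, and Theorem \ref{main2} applies.
\end{proof}

When the $\lambda_i$ are pairwise distinct, only Theorem \ref{main1} is needed. This case is \cite[Conjecture 8.2]{ALPY1}, first proved in \cite{ALPY2}.

\begin{thebibliography}{ALPY2}

\bibitem[ALPY1]{ALPY1} D. Adamovi\'c, C. H. Lam, V. Pedi\'c and N. Yu, On irreducibility of modules of Whittaker type for cyclic orbifold vertex algebras, \emph{J. Algebra} 539 (2019), 1--23; arXiv:1811.04649.

\bibitem[ALPY2]{ALPY2} D. Adamovi\'c, C. H. Lam, V. Pedi\'c Tomi\'c and N. Yu, On irreducibility of modules of Whittaker type: twisted modules and nonabelian orbifolds, arXiv:2212.14137.

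\bibitem[Ar]{Ar} E. Artin, \emph{Galois Theory}, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} 86 (1997), 305--321; arXiv:hep-th/9412037.

\bibitem[DRY]{DRY} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.

\bibitem[DY]{DY} C. Dong and G. Yamskulna, Vertex operator algebras, generalized doubles and dual pairs, \emph{Math. Z.} 241 (2002), 397--423; arXiv:math/0006005.

\bibitem[DoLM]{DoLM} B. Doyon, J. Lepowsky and A. Milas, Twisted modules for vertex operator algebras and Bernoulli polynomials, arXiv:math/0303193.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progress in Mathematics 227, Birkh\"auser, 2004.

\bibitem[LP]{LP} M. Lorenz and D. S. Passman, Observations on crossed products and fixed rings, \emph{Comm. Algebra} 8 (1980), 743--779.

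\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra} 274 (2004), 80--96; arXiv:math/0112054.

\bibitem[Pa]{Pa} D. S. Passman, It's essentially Maschke's theorem, \emph{Rocky Mountain J. Math.} 13 (1983), 37--54.

\bibitem[Tan]{Tan} K. Tanabe, A Schur--Weyl type duality for twisted weak modules over a vertex algebra, arXiv:2303.15692.

\end{thebibliography}
\end{document}
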